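\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\hred}{\mathbb H\mathrm{red}^H(\mathbb P^3)}
\DeclareMathOperator{\Soc}{Soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Reducible families of points]{Reducible families of points from two monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore found a large class of Hilbert functions of points in $\mathbb P^3$ for
which the graded Betti numbers have no minimum and the postulation Hilbert scheme
is reducible. One component has the Weak Lefschetz Property at its general point,
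and another has it nowhere. We give a short proof of this theorem, by writing down
two monomial ideals and counting generators in a single degree. The proof applies
to a larger class of Hilbert functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Z$ be a finite set of points in $\mathbb P^3$, over an algebraically closed
field $k$ of any characteristic, and let $I_Z\subset R=k[w,x,y,z]$ be its ideal.
The Hilbert function of $Z$ is $H(i)=\dim (R/I_Z)_i$, and the first difference
$\Delta H$ is called the {\em $h$-vector} of $Z$. We write $\beta_{i,j}(Z)$ for
the graded Betti numbers of $R/I_Z$.

The sets of points with a given Hilbert function $H$ are parameterized by a
locally closed subscheme $\hred$ of the Hilbert scheme. Their tables of graded
Betti numbers form a set $\mathbb B'_H$, which we order entry by entry. Ragusa and
Zappal\`a \cite{RZ} showed that $\hred$ is reducible whenever $\mathbb B'_H$ has
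no smallest element. Hilbert functions with incomparable minimal Betti numbers, for
points or for Artinian algebras, can be found in \cite{BI}, \cite{kleppe},
\cite{RZ2} and \cite{richert}, among other places. Migliore \cite{M} produced a
large class of them, and showed that the following property tells two of the
components apart.

\begin{definition}
A graded Artinian algebra $A$ has the {\em Weak Lefschetz Property (WLP)} if
multiplication by a general linear form has maximal rank from $A_{i-1}$ to $A_i$
for every $i$. We say that $Z$ has WLP if $R/(I_Z,\ell)$ has WLP for a general
linear form $\ell$.
\end{definition}

The aim of this note is a simpler proof of his result (see Corollary
\ref{main corollary}).\footnote{Numbers in \cite{M} refer to the arXiv version
of February 2005. Its introduction prints $s=\lfloor (d-2)/2\rfloor$. This is a
misprint: the same statement says that $s-1=\lfloor (d-3)/2\rfloor$, and the body
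of the paper uses the value given here.}

\medskip

\noindent {\bf Theorem} (\cite{M}, Theorem 4.1 and Corollary 4.4). {\em
Let $s=\lfloor (d-1)/2\rfloor$ and let
\[
\Delta H=(1,3,b_2,\dots,b_{t-1},d,\dots,d,b_{s+2},\dots,b_r,0),
\]
where the first $d$ is in degree $t\leq s-1$. Suppose that
$(1,3,b_2,\dots,b_{t-1},d,\dots,d)$ is a differentiable O-sequence, that
$b_{s+2}\geq b_{s+3}\geq\cdots$, and that $b_{s+2}$ is at most $d-2$ for even $d$
and at most $d-1$ for odd $d$. Then $\mathbb B'_H$ has no smallest element and
$\hred$ is reducible. It has a component whose general element has WLP, and a
component none of whose elements has WLP.}

\medskip

To our knowledge the proof in \cite{M} is the only one so far. It verifies with
binomial expansions that an auxiliary sequence is an O-sequence, builds a curve by
liaison addition, and finds part of its resolution from a mapping cone and a socle
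theorem of Cho and Iarrobino. The points are then chosen by an induction over
unions of lines. The two parities of $d$ are treated separately.

None of these steps is needed here. Let $p$ be the last degree in which $\Delta H$
equals $d$. One coefficient of the Hilbert series shows that WLP forces at least
$d-b_{p+1}$ minimal generators of degree $p+1$. Having fewer is an open condition,
and so is WLP, so no component can contain points of both kinds. It remains to
give one example of each kind, and both come from monomial ideals. For the second
we take the lex-segment ideal below degree $p$ and exchange one monomial in degree
$p$. Apart from standard facts about resolutions and Hilbert schemes, the only
result that we quote is Macaulay's theorem.

The argument also gives more. In the theorem above $p$ is tied to $d$ by
$p=\lfloor (d+1)/2\rfloor$. Our proof allows $t+2\leq p\leq (d+1)/2$, and
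$b_{p+1}=d-1$ for both parities. Remark \ref{long} extends the range to
$t+2\leq p\leq d-1$.

Several of the ideas are borrowed. The comparison of $\beta_{1,p+1}$ with
$\beta_{3,p+1}$, and the use of a socle element to obstruct WLP, come from
\cite{M}. Ragusa and Zappal\`a \cite{RZ2} also obtain incomparable Betti numbers
by minimizing the number of generators in one degree. Our first example is a
monomial version of the construction of Harima, Migliore, Nagel and Watanabe
(\cite{HMNW}, Proposition 3.5), and the passage from monomials to points is due to
Hartshorne \cite{hartshorne}. Zanello (\cite{zanello}, proof of Theorem 4.1)
exchanged monomials in a lex-segment ideal for another purpose, namely to shrink
the socle. What this note adds is the example of Proposition \ref{second} and the
resulting short argument.

\section{Preliminaries}

Let $S=k[x,y,z]=R/(w)$. Suppose that $Z$ has $h$-vector $(b_0,b_1,\dots)$ and that
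the linear form $\ell$ vanishes at no point of $Z$. The {\em Artinian reduction}
$A=R/(I_Z,\ell)$ has Hilbert function $(b_0,b_1,\dots)$ and length $|Z|$, and its
graded Betti numbers over $R/(\ell)$ are the $\beta_{i,j}(Z)$. Hence
$\beta_{1,j}(Z)$ counts the minimal generators of degree $j$ of $I_Z$, or equally
of its image in $R/(\ell)$, and we have the standard formulas
\begin{equation}\label{standard}
\beta_{3,j}(Z)=\dim \Soc(A)_{j-3},\qquad
\sum_{i,j}(-1)^i\beta_{i,j}(Z)\,T^j=(1-T)^3\sum_j b_jT^j.
\end{equation}

\begin{definition}
An {\em order ideal} is a set $M$ of monomials that contains all divisors of its
members. We write $M_i$ for its part of degree $i$. The monomials outside $M$ span
an ideal $J_M$, and $M$ is a basis of the quotient by $J_M$. \qed
\end{definition}

An {\em O-sequence} is a sequence satisfying Macaulay's growth condition, and it
is {\em differentiable} if its first difference is also an O-sequence. We use the
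growth condition only through the following theorem.

\begin{theorem}[\cite{macaulay}; \cite{BH}, Theorem 4.2.10]\label{macaulay thm}
For a sequence $(1,a_1,a_2,\dots)$ of non-negative integers, the following are
equivalent:
\begin{itemize}
\item[(i)] it is an O-sequence;
\item[(ii)] it is the Hilbert function of a standard graded $k$-algebra;
\item[(iii)] one obtains an order ideal by taking, for each $i$, the $a_i$
lexicographically smallest monomials of degree $i$ in $a_1$ variables.
\end{itemize}
\end{theorem}

The next two lemmas are well known (cf.\ \cite{hartshorne} and \cite{RZ}). We
include their proofs.

\begin{lemma}\label{lift}
For every finite order ideal $M$ in $x,y,z$ there is a set of points
$Z_M\subset\mathbb P^3$ having $S/J_M$ as an Artinian reduction.
\end{lemma}

\begin{proof}
Choose distinct $\alpha_0,\alpha_1,\ldots\in k$ and let
$Z_M=\{[1:\alpha_a:\alpha_b:\alpha_c] : x^ay^bz^c\in M\}$. If $x^ay^bz^c\notin M$,
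then it divides no member of $M$, so the form
\[
\prod_{i<a}(x-\alpha_iw)\prod_{i<b}(y-\alpha_iw)\prod_{i<c}(z-\alpha_iw)
\]
vanishes on $Z_M$. Thus $R/(I_{Z_M},w)$ is a quotient of $S/J_M$. Both have length
$|M|$, so they are equal.
\end{proof}

\begin{lemma}\label{open}
On $\hred$, each $\beta_{1,j}$ is upper semicontinuous and WLP is an open
condition. Moreover, $Z$ has WLP as soon as one of its Artinian reductions has a
linear form acting with maximal rank in all degrees.
\end{lemma}

\begin{proof}
Give $\hred$ its reduced structure. The spaces $(I_Z)_j$ have constant dimension,
so they form a vector bundle. Hence the dimensions of $R_1(I_Z)_{j-1}$ and of
$(I_Z)_j+\ell R_{j-1}+LR_{j-1}$ are ranks of bundle maps, and are lower
semicontinuous in $(Z,\ell,L)\in\hred\times R_1\times R_1$. The first of these
gives the assertion about $\beta_{1,j}$.

Consider the triples for which $\ell$ vanishes at no point of $Z$ and $L$ acts
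with maximal rank on $R/(I_Z,\ell)$. Given the first condition, which is open, the
second amounts to the finitely many inequalities
\[
\dim \bigl(R/(I_Z,\ell,L)\bigr)_j\leq\max\{0,\,b_j-b_{j-1}\}
\qquad (j\geq 1,\ b_j>0).
\]
So these triples form an open set. Fixing $Z$, we see that if one pair $(\ell,L)$
works then a general pair does. The WLP locus is therefore the union, over all
$(\ell,L)$, of open subsets of $\hred$.
\end{proof}

\section{Basic Construction}

\begin{notation}\label{setup}
From now on $\Delta H=(b_0,b_1,\dots)$ is a sequence of non-negative integers,
eventually zero, with $b_0=1$, $b_1=3$ and
\[
b_0<b_1<\dots<b_t=\dots=b_p=d>b_{p+1}\geq b_{p+2}\geq\cdots.
\]
We assume that $(b_0,\,b_1-b_0,\,\dots,\,b_t-b_{t-1})$ is an O-sequence and that
$p\geq t+2$. \qed
\end{notation}

Both of our examples use the following device. Let $N=\{n_1,\dots,n_d\}$ be an
order ideal in $x,y$, listed by non-decreasing degree. If $n_1,\dots,n_e$ have
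degree at most $i$, put
\[
N(i,e)=\{\,n_jz^{\,i-\deg n_j} : 1\leq j\leq e\,\},
\]
a set of $e$ monomials of degree $i$. The divisors of $n_j$ are among
$n_1,\dots,n_j$. Hence every divisor of degree $i-1$ of a member of $N(i,e)$ has
the form
\begin{equation}\label{divisors}
n_jz^{\,i-1-\deg n_j}\qquad\hbox{with } j\leq e \hbox{ and } \deg n_j\leq i-1.
\end{equation}

\begin{proposition}\label{first}
There is a set of points $Z$ with Hilbert function $H$ that has WLP.
\end{proposition}

\begin{proof}
By Theorem \ref{macaulay thm} there is an order ideal $N$ in $x,y$ of size $d$
with exactly $b_i$ members of degree at most $i$, for each $i\leq t$. Put
$M_i=N(i,b_i)$ for all $i$. In (\ref{divisors}), with $e=b_i$, we have
$j\leq b_{i-1}$. For $i\leq t$ this is because $\deg n_j\leq i-1$, and for $i>t$
it is because $j\leq b_i\leq b_{i-1}$. So $M$ is an order ideal.

On $S/J_M$, multiplication by $z$ takes the $j$-th member of $M_{i-1}$ to the
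$j$-th member of $M_i$ if $j\leq b_i$, and to zero otherwise. Thus it has maximal
rank, and $Z=Z_M$ has WLP by Lemmas \ref{lift} and \ref{open}.
\end{proof}

\begin{proposition}\label{second}
If $d\geq 2p-1$, there is a set of points $Z'$ with Hilbert function $H$ and
$\beta_{1,p+1}(Z')<d-b_{p+1}$.
\end{proposition}

\begin{proof}
Order monomials lexicographically with $x>y>z$, and let $\Lambda_i$ consist of the
$b_i$ smallest monomials of degree $i$. By Proposition \ref{first} and Theorem
\ref{macaulay thm}, these form an order ideal. The $2p-1$ smallest monomials of
degree $p-1$ are
\[
z^{p-1}<yz^{p-2}<\dots<y^{p-1}<xz^{p-2}<xyz^{p-3}<\dots<xy^{p-2}.
\]
Since $b_{p-1}=d\geq 2p-1$, both $y^{p-1}$ and $xy^{p-2}$ lie in $\Lambda_{p-1}$.

Let $N$ be the set of $d$ monomials obtained from $\Lambda_{p-1}$ by setting
$z=1$. It is an order ideal, because replacing a factor $x$ or $y$ by $z$ makes a
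monomial smaller. Its member $xy^{p-2}$ has the largest possible degree, so we may
list $N$ with $n_d=xy^{p-2}$. Note that $\Lambda_{p-1}=N(p-1,d)$. Define
\[
M'_i=\left\{
\begin{array}{ll}
\Lambda_i & \hbox{if } i<p,\\
N(p,d-1)\cup\{xy^{p-1}\} & \hbox{if } i=p,\\
N(i,b_i) & \hbox{if } i>p.
\end{array}\right.
\]
In other words, $M'_p$ is $z\Lambda_{p-1}$ with $xy^{p-2}z$ exchanged for
$xy^{p-1}$. In particular $xy^{p-1}$ is its only member not divisible by $z$, and
$|M'_i|=b_i$ for all $i$.

\medskip

\noindent {\bf Claim 1:} {\em $M'$ is an order ideal.}

Below degree $p$ this is known. The divisors of $xy^{p-1}$ of degree $p-1$ are
$y^{p-1}$ and $xy^{p-2}$, which lie in $M'_{p-1}$. For all other members use
(\ref{divisors}), together with $M'_{p-1}=N(p-1,d)$ and
$d-1\geq b_{p+1}\geq b_{p+2}\geq\cdots$.

\medskip

\noindent {\bf Claim 2:} {\em At most $d-1$ monomials of degree $p+1$ have all
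their divisors of degree $p$ in $M'_p$.}

Let $m$ be such a monomial. It is not a multiple of $xy^{p-1}$, since the three
candidates $x^2y^{p-1}$, $xy^p$, $xy^{p-1}z$ have the respective divisors
$x^2y^{p-2}$, $y^p$, $xy^{p-2}z$, none of which is in $M'_p$. So all divisors of
$m$ of degree $p$ lie in $N(p,d-1)$. Then $z$ divides $m$ and $m/z\in N(p,d-1)$,
which leaves $d-1$ possibilities.

\medskip

Let $J'=J_{M'}$. Claim 2 says that $S_1J'_p$ has codimension at most $d-1$ in
$S_{p+1}$, while $J'_{p+1}$ has codimension $b_{p+1}$. So $J'$ has at most
$d-1-b_{p+1}$ minimal generators of degree $p+1$, and we take $Z'=Z_{M'}$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $H$ be as in Notation \ref{setup}, with $d\geq 2p-1$. Then $\mathbb B'_H$ has
no smallest element. The scheme $\hred$ has an irreducible component
$\mathcal H_1$ whose general element has WLP, and an irreducible component
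$\mathcal H_2$ none of whose elements has WLP. In particular it is reducible.
\end{theorem}

\begin{proof}
Let $X\in\hred$. Since $b_{p-2}=b_{p-1}=b_p=d$, the coefficient of $T^{p+1}$ in
(\ref{standard}) gives
\[
\beta_{1,p+1}(X)-\beta_{2,p+1}(X)+\beta_{3,p+1}(X)=d-b_{p+1}.
\]
If $X$ has WLP, then on its general Artinian reduction $A$ a linear form maps
$A_{p-2}$ bijectively to $A_{p-1}$, so $A$ has no socle in degree $p-2$. Therefore
\begin{equation}\label{chain}
X \hbox{ has WLP}\ \Longrightarrow\ \beta_{3,p+1}(X)=0
\ \Longrightarrow\ \beta_{1,p+1}(X)\geq d-b_{p+1}.
\end{equation}

Take $Z$ and $Z'$ from Propositions \ref{first} and \ref{second}. A smallest
element of $\mathbb B'_H$ would have $\beta_{3,p+1}=0$, by comparison with $Z$,
and $\beta_{1,p+1}<d-b_{p+1}$, by comparison with $Z'$. This contradicts
(\ref{chain}).

Let $\mathcal W\subset\hred$ be the WLP locus and let $\mathcal U$ be the locus
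where $\beta_{1,p+1}<d-b_{p+1}$. These sets are open by Lemma \ref{open} and
disjoint by (\ref{chain}), so no irreducible component meets both. Let
$\mathcal H_1$ be a component through $Z\in\mathcal W$, and let $\mathcal H_2$ be
a component through $Z'\in\mathcal U$. Then $\mathcal W\cap\mathcal H_1$ is open
and dense in $\mathcal H_1$, while $\mathcal W\cap\mathcal H_2$ is empty.
\end{proof}

\begin{corollary}\label{main corollary}
The theorem stated in the introduction holds.
\end{corollary}

\begin{proof}
Put $p=s+1$. Then $p\geq t+2$, $d\geq 2s+1=2p-1$ and $b_{p+1}<d$. An O-sequence
stays zero once it vanishes, so the differentiability hypothesis gives
$b_0<\dots<b_t$. Thus $H$ is as in Notation \ref{setup}, and Theorem \ref{main}
applies.
\end{proof}

\begin{example}
The example that motivated \cite{M} is $\Delta H=(1,3,6,9,11,11,11)$, with $t=4$,
$p=6$ and $d=11$. Our two ideals are
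\[
\begin{array}{rcl}
J_M&=&(x^3,\ x^2y^2,\ xy^4,\ y^5)+(x,y,z)^7,\\[2pt]
J_{M'}&=&(x^3,\ x^2y^2,\ x^2yz^2,\ x^2z^3,\ xy^4z,\ y^6)+(x,y,z)^7.
\end{array}
\]
The first has $11$ minimal generators of degree $7$, and the second has $10$. The
corresponding sets of $52$ points lie on no common component of $\hred$. \qed
\end{example}

\begin{remark}\label{long}
Theorem \ref{main} remains true if $d\geq 2p-1$ is weakened to $d\geq p+1$. The
hypothesis was used only in Proposition \ref{second}, so it is enough to construct
$M'$ when $p+1\leq d\leq 2p-2$. Put $e=d-p-1$, so that $0\leq e\leq p-3$, and let
\[
K=(x^2,\ xy^{e+1},\ y^ez^{p-e}),
\]
an ideal generated in degrees at most $p$. The monomials outside $K$ in degree
$p-1$ are those of $\Lambda_{p-1}$, and in degree $p$ there are again $d$ of them.
In each degree $i>p$ there are $d-1$, which we list in the order
\[
y^jz^{i-j}\ \ (0\leq j<e),\qquad y^{i-j}z^j\ \ (0\leq j<p-e),\qquad
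xy^jz^{i-1-j}\ \ (0\leq j<e).
\]
For $i>p+1$, the divisors of degree $i-1$ of the $q$-th monomial in this list are
among the first $q$ in the list for degree $i-1$. Hence we obtain an order ideal
$M'$ by taking $\Lambda_i$ for $i<p$, all monomials outside $K$ for $i=p$, and the
first $b_i$ monomials of the list for $i>p$. Now $S_1(J_{M'})_p=K_{p+1}$ has
codimension $d-1$, so $\beta_{1,p+1}(Z_{M'})=d-1-b_{p+1}$. \qed
\end{remark}

\begin{example}
Let $H$ be the Hilbert function of a complete intersection of type $(7,7,c)$ with
$c\geq 15$, so that $d=49$, $t=12$ and $p=c-1$. The theorem of \cite{M} applies
only for $c=26$. Theorem \ref{main} covers $15\leq c\leq 26$, and Remark
\ref{long} covers $27\leq c\leq 49$. For these Hilbert functions the absence of
minimum Betti numbers is already contained in \cite{RZ2}. The argument above also
gives, for each of them, a component on which WLP fails everywhere. \qed
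\end{example}

\begin{thebibliography}{99}

\bibitem{BI} M.\ Boij and A.\ Iarrobino, {\em Reducible family of height three
level algebras}, J.\ Algebra {\bf 321} (2009), 86--104; arXiv:0707.2148.

\bibitem{BH} W.\ Bruns and J.\ Herzog, {\em Cohen-Macaulay rings}, Cambridge
Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{HMNW} T.\ Harima, J.\ Migliore, U.\ Nagel and J.\ Watanabe, {\em The Weak
and Strong Lefschetz Properties for Artinian $K$-algebras}, J.\ Algebra {\bf 262}
(2003), 99--126.

\bibitem{hartshorne} R.\ Hartshorne, {\em Connectedness of the Hilbert scheme},
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 29} (1966), 5--48.

\bibitem{kleppe} J.O.\ Kleppe, {\em Families of Artinian and one-dimensional
algebras}, J.\ Algebra {\bf 311} (2007), 665--701; arXiv:math/0601477.

\bibitem{macaulay} F.S.\ Macaulay, {\em Some properties of enumeration in the
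theory of modular systems}, Proc.\ Lond.\ Math.\ Soc.\ {\bf 26} (1927), 531--555.

\bibitem{M} J.\ Migliore, {\em Families of reduced zero-dimensional schemes},
arXiv:math/0502146 (2005).

\bibitem{RZ} A.\ Ragusa and G.\ Zappal\`a, {\em On the reducibility of the
postulation Hilbert scheme}, Rend.\ Circ.\ Mat.\ Palermo (2) {\bf 53} (2004),
401--406.

\bibitem{RZ2} A.\ Ragusa and G.\ Zappal\`a, {\em Looking for minimal graded Betti
numbers}, Illinois J.\ Math.\ {\bf 49} (2005), 453--473.

\bibitem{richert} B.\ Richert, {\em Smallest graded Betti numbers}, J.\ Algebra
{\bf 244} (2001), 236--259.

\bibitem{zanello} F.\ Zanello, {\em When is there a unique socle-vector associated
to a given $h$-vector?}, arXiv:math/0411229 (2004).

\end{thebibliography}
\end{document}
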